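\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\Leb}{\mathrm{Leb}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Recurrence coefficients of Minkowski's question mark measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_n$ be the recurrence coefficients of the orthonormal polynomials of Minkowski's question mark measure. We prove that for some $c>0$,
$$a_n=\tfrac14+O(n^{-c}).$$
Thus this singular measure belongs to the Nevai class, as conjectured by Mantica. Convergence was previously known in the mean, by the regularity theorem of Mantica and Totik. The same conclusion holds for every Bernoulli measure of the Gauss map whose weights decay at most exponentially, and for every fully supported Bernoulli measure of an analytic expanding interval map with finitely many full branches. One step of the proof resembles the finite branch approximation used by Jordan, Munday and Sahlsten for conjugacies of countable Markov maps.
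\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Orthogonal polynomials and singular functions}

The orthonormal polynomials $P_n$ of a probability measure $\mu$ with support $[0,1]$ satisfy a recurrence
$$xP_n(x)=a_{n+1}P_{n+1}(x)+b_{n+1}P_n(x)+a_nP_{n-1}(x),\qquad a_n>0.$$
The measure belongs to the \emph{Nevai class} if $a_n\to1/4$ and $b_n\to1/2$. Much of the classical asymptotic theory holds in this class. For example, $P_{n+1}/P_n$ converges off the support and $P_n^2\,d\mu$ converges weakly to the arcsine law \cite{Nev}. By Rakhmanov's theorem \cite{Rak,MNT1}, the class contains every measure on $[0,1]$ whose density is positive almost everywhere. It also contains singular measures \cite{Lub,Tot}, but those examples are built for the purpose, and deciding whether a given singular measure belongs to it is a different matter.

Natural singular measures with full support come from conjugacies between expanding interval maps. The best known is the measure $\mu_?$ whose distribution function is Minkowski's question mark function. Under $\mu_?$ the continued fraction digits are independent, and each takes the value $i$ with probability $2^{-i}$. This measure was studied by Denjoy \cite{Den} and Salem \cite{Sal}, and by Kesseb\"ohmer and Stratmann \cite{KeS} using thermodynamic formalism. Salem asked whether its Fourier coefficients tend to zero, and Jordan and Sahlsten \cite{JS} proved that they do so polynomially; see also \cite{Li}.

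The corresponding question for the recurrence coefficients of $\mu_?$ was raised by Dresse and Van Assche \cite{DV}. By symmetry $b_n=1/2$, so the problem is whether $a_n$ converges. On the basis of extensive computations, Mantica \cite{Man} conjectured that $\mu_?$ is \emph{regular}, meaning that $(a_1\cdots a_n)^{1/n}\to1/4$, and moreover that it belongs to the Nevai class. The first conjecture was proved by Mantica and Totik \cite{MT}. It implies that $a_n\to1/4$ along a set of integers of density one \cite{Sim2}. To our knowledge this is the strongest earlier result towards the second conjecture.

\subsection{Convergence of the recurrence coefficients}

We work with \emph{Markov maps} $T$ of $[0,1]$ having finitely or countably many full branches, and write $f_i:[0,1]\to[0,1]$ for the inverse branches (see Section \ref{sec:prelim} for details). Given weights $p_i>0$ with sum $1$, the \emph{Bernoulli measure} is the probability measure satisfying $\mu=\sum_ip_i\,\mu\circ f_i^{-1}$. Its distribution function conjugates $T$ to a piecewise linear map with branches of lengths $p_i$. Our main result is the following.

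\begin{theorem}\label{main}
Let $\mu$ be a Bernoulli measure for a Markov map $T$. Suppose that one of the following holds.
\begin{itemize}
\item[\emph{(a)}] $T$ is the Gauss map, so $f_i(x)=1/(i+x)$, and $p_i\ge e^{-Ai}$ for some $A>0$ and all $i$.
\item[\emph{(b)}] $T$ has finitely many branches, and each $f_i$ is real analytic on a neighbourhood of $[0,1]$, with $0<|f_i'|<1$ on $[0,1]$.
\end{itemize}
Then there are $C,c>0$ such that for all $n\ge1$,
$$\big|a_n-\tfrac14\big|+\big|b_n-\tfrac12\big|\le Cn^{-c}.$$
\end{theorem}

Case (a) covers the conjugacy between the Gauss map and any $\alpha$-L\"uroth map whose partition shrinks at most exponentially fast. Case (b) requires neither non-linearity nor an arithmetic condition, so it includes Salem's self-affine singular functions \cite{Sal}. Taking $p_i=2^{-i}$ in (a) settles Mantica's conjecture.

\begin{corollary}\label{cor}
Minkowski's question mark measure belongs to the Nevai class, and its recurrence coefficients satisfy $a_n=\frac14+O(n^{-c})$ for some $c>0$.
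\end{corollary}

We do not determine the best exponent. For a singular measure it is at most $1/2$, because square summable deviations force an absolutely continuous part \cite{KiS}.

One can also transfer $\mu$ to the unit circle by $x\mapsto e^{2\pi ix}$. Its orthogonal polynomials there are governed by the Verblunsky coefficients $\alpha_n$, which are non-linear counterparts of the Fourier coefficients. The next result answers the analogue of Salem's question for them.

\begin{theorem}\label{circle}
Suppose that \emph{(a)} holds, or that \emph{(b)} holds and there are no constants $c_i$ and function $\Psi\in C^1[0,1]$ such that
\begin{equation}\label{cob}
\log|f_i'|=c_i+\Psi-\Psi\circ f_i\quad\text{for all }i.
\end{equation}
Then the image of $\mu$ under $x\mapsto e^{2\pi ix}$ satisfies $\alpha_n=O(n^{-c})$ for some $c>0$.
\end{theorem}

Other quantities built from the same coefficients are strongly affected by the tail of the Gauss map. For measures in the Szeg\H{o} class the product $4^na_1\cdots a_n$ has a positive limit. For $\mu_?$ it decays rapidly.

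\begin{proposition}\label{product}
The coefficients of $\mu_?$ satisfy $4^na_1\cdots a_n\le5\exp(-n^{1/3}/3)$ for all $n\geq 1$.
\end{proposition}

A similar contrast was found by Jordan, Munday and Sahlsten \cite{JMS}, and parts of our argument resemble theirs. They show that entropies and H\"older exponents attached to a conjugacy are sensitive to the tails, while the dimension of the set where its derivative is non-zero can be estimated from finitely many branches. They pass to a high iterate, keep finitely many of its branches with weights taken from the absolutely continuous measure, and then use the fluctuation of the Birkhoff sums of a potential that is not a coboundary.

Here similar truncated weights control the Szeg\H{o} entropy. This shows that at a typical point the Christoffel function is nearly linear in the degree, except near a few exceptional degrees. A large coefficient $\alpha_{n-1}$ would make the single degree $n$ exceptional at a substantial proportion of points. But the branches of $T$ shift the logarithms of the exceptional degrees by Birkhoff sums of $\log|T'|$, computed in the angular coordinate, and these sums fluctuate too much for this to happen. A non-concentration estimate takes the place of the law of the iterated logarithm in \cite{JMS}.

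Several ingredients have precedents. Lemma \ref{corner} develops an inequality from the proofs of Rakhmanov's theorem \cite{Rak,MNT1}. Localising Christoffel functions by rapidly decreasing factors, as in Lemma \ref{change}, is a standard device (see \cite{MNT2}), and Lemma \ref{entropy} is a quantitative relative of the regularity criteria in \cite{ST,MT}. The non-concentration of distortions is familiar from work on Fourier decay \cite{Kau,JS,SS} and is related to Dolgopyat's non-integrability condition \cite{Dol}. The observation that a non-linear coordinate can compensate for linear dynamics goes back to Kaufman \cite{Kau2}.

\subsection{Organisation of the paper}

Section \ref{sec:prelim} fixes notation and Section \ref{sec:chris} proves three general lemmas on Christoffel functions. Section \ref{sec:main} reduces Theorems \ref{main} and \ref{circle} to three conditions on finite families of branches. These are checked for the Gauss map in Section \ref{sec:gauss} and for maps with finitely many branches in Section \ref{sec:finite}. Proposition \ref{product} is proved in Section \ref{sec:product}.

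\section{Preliminaries and notations}\label{sec:prelim}

The letters $C,c$ denote positive constants that may depend on $T$ and $\mu$ and may change from line to line.

\subsection{Markov maps and Bernoulli measures}

The alphabet is $\{1,\dots,N\}$ with $N\ge2$, or $\N$. The intervals $f_i[0,1]$ have disjoint interiors and cover $[0,1]$ up to a countable set. For a word $w=i_1\cdots i_k$ put
$$f_w=f_{i_1}\circ\dots\circ f_{i_k},\qquad I_w=f_w[0,1],\qquad p_w=p_{i_1}\cdots p_{i_k},\qquad D_w=f_w''/f_w'.$$
We assume that $|I_w|\to0$ uniformly as $k\to\infty$. Then $\mu$ has full support and no atoms, and $\mu(f_wE)=p_w\mu(E)$ for Borel sets $E\subset[0,1]$.

We also assume throughout that for some $r_0>0$, every $f_w$ extends to an injective holomorphic function on the complex $r_0$-neighbourhood of $[0,1]$. For the Gauss map this holds because $f_w$ is a M\"obius map with its pole in $(-\infty,-1]$. In case (b) it holds because each $f_i$ maps a small enough such neighbourhood injectively into itself. By Koebe's distortion theorem, $|D_w|\le C$ on the $r_0/2$-neighbourhood. Consequently
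\begin{equation}\label{dist}
C^{-1}|I_w|\le|f_w'|\le C|I_w|\quad\text{and}\quad|D_w|+|D_w'|\le C\qquad\text{on }[0,1].
\end{equation}

\subsection{Orthogonal polynomials on the circle}

We identify measures on the circle with $2\pi$-periodic measures on $\R$, and write $\lambda$ for normalised Lebesgue measure. The facts in this subsection can be found in \cite[Chapters 1 and 2]{Sim}.

Let $\tau$ be a probability measure on the circle with infinite support. Write $\Phi_n$ for its monic orthogonal polynomials and $\varphi_n=\Phi_n/\|\Phi_n\|_{L^2(\tau)}$. Their zeros lie in the open unit disc. With $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}$, the \emph{Verblunsky coefficients} $\alpha_n$, which satisfy $|\alpha_n|<1$, are defined by
$$\sqrt{1-|\alpha_n|^2}\,\varphi_{n+1}^*=\varphi_n^*-\alpha_nz\varphi_n.$$
Thus on the circle
\begin{equation}\label{rec}
\frac{|\varphi_n|^2}{|\varphi_{n+1}|^2}=\frac{1-|\alpha_n|^2}{|1-\alpha_n\mathcal B_n|^2},
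\end{equation}
where $\mathcal B_n=z\varphi_n/\varphi_n^*$ is a finite Blaschke product vanishing at $0$. The Bernstein--Szeg\H{o} measure $|\varphi_m|^{-2}d\lambda$ has the same moments as $\tau$ up to order $m$, so
\begin{equation}\label{BS}
\int\frac{|\varphi_k|^2}{|\varphi_m|^2}\,d\lambda=1\qquad(0\le k\le m).
\end{equation}
The \emph{Szeg\H{o} entropy} is the non-decreasing sequence
\begin{equation}\label{ent}
\cE_n(\tau):=-\sum_{k<n}\log(1-|\alpha_k|^2)=-\log\int|\Phi_n|^2d\tau=\int\log|\varphi_n|^2d\lambda.
\end{equation}
For real $r>0$, the reciprocal \emph{Christoffel function} is
\begin{equation}\label{K}
K_r^\tau(\theta):=\sum_{0\le k<r}|\varphi_k(e^{i\theta})|^2=\max\big\{|\Pi(e^{i\theta})|^2:\ \deg\Pi<r,\ \|\Pi\|_{L^2(\tau)}\le1\big\}.
\end{equation}

\subsection{From the interval to the circle}

We use two angular coordinates,
$$\vartheta_0(x)=2\pi x\qquad\text{and}\qquad\vartheta_1(x)=2\arcsin\sqrt x.$$
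Note that $\vartheta_1'(x)=(x(1-x))^{-1/2}\geq 2$. Let $\sigma_0$ be the image of $\mu$ under $\vartheta_0$, and let $\sigma_1$ be the average of its images under $\vartheta_1$ and $-\vartheta_1$. Under these two correspondences $\lambda$ comes from Lebesgue measure and from the arcsine law respectively. A set of Lebesgue measure $\varepsilon$ has arcsine measure at most $C\sqrt\varepsilon$.

The Christoffel functions of $\sigma_1$ are even and its Verblunsky coefficients are real. Since $2\cos\vartheta_1(x)=2-4x$, the Geronimus relations \cite[Theorem 13.1.7]{Sim} read, for $n\geq1$,
\begin{equation}\label{ger}
\begin{aligned}
16a_{n+1}^2&=(1-\alpha_{2n-1})(1-\alpha_{2n}^2)(1+\alpha_{2n+1}),\\
2-4b_{n+1}&=(1-\alpha_{2n-1})\alpha_{2n}-(1+\alpha_{2n-1})\alpha_{2n-2}.
\end{aligned}
\end{equation}
So Theorem \ref{main} will follow from polynomial decay of the Verblunsky coefficients of $\sigma_1$. Theorem \ref{circle} asserts the same decay for $\sigma_0$.

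\section{Christoffel functions on the circle}\label{sec:chris}

In this section all measures are probability measures on the circle with infinite support. The first lemma says that a large Verblunsky coefficient produces a corner in the graph of $r\mapsto K_r(\theta)$, and that the corner can be seen using increments of any size.

\begin{lemma}\label{corner}
For all integers $1\le u\le n$,
$$\int\Big(\frac{K_n-K_{n-u}}{K_{n+u}-K_n}\Big)^{1/4}d\lambda\le\Big(1-\frac{|\alpha_{n-1}|^2}4\Big)^{1/4}.$$
\end{lemma}

\begin{proof}
Put $A_-=(K_n-K_{n-u})/u$, $A_+=(K_{n+u}-K_n)/u$ and $G=|\varphi_{n-1}/\varphi_n|^2$. By convexity, $1/A_+\le u^{-1}\sum_{k=n}^{n+u-1}|\varphi_k|^{-2}$. Hence \eqref{BS} gives
$$\int\frac{A_-}{|\varphi_{n-1}|^2}\,d\lambda=1\qquad\text{and}\qquad\int\frac{|\varphi_n|^2}{A_+}\,d\lambda\le1.$$
The ratio $A_-/A_+$ is the product of these two integrands and $G$. By H\"older's inequality with exponents $4,4,2$, the integral in the statement is at most $(\int\sqrt G\,d\lambda)^{1/2}$.

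Write $\alpha=\alpha_{n-1}$ and $\mathcal B=\mathcal B_{n-1}$. By \eqref{rec}, $G=1+2\Re\sum_{k\ge1}(\alpha\mathcal B)^k$. Since $\int\mathcal B^kd\lambda=0$ for $k\neq0$, we have $\alpha=\int\overline{\mathcal B}(G-1)\,d\lambda$. Using $\int G\,d\lambda=1$, we obtain
$$|\alpha|^2\le\int(\sqrt G-1)^2d\lambda\int(\sqrt G+1)^2d\lambda=4-4\Big(\int\sqrt G\,d\lambda\Big)^2,$$
and the lemma follows.
\end{proof}

In the other direction, small entropy makes $|\varphi_k|$ vary slowly with $k$.

\begin{lemma}\label{slow}
For $0\le k\le m$ we have
\begin{itemize}
\item[\emph{(1)}] $\int(|\varphi_k/\varphi_m|-1)^2d\lambda\le\cE_m-\cE_k$;
\item[\emph{(2)}] $\big|\log|\varphi_m|^2\big|\le\cE_m+2\sqrt{m\cE_m}$ everywhere on the circle.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{BS}, \eqref{ent} and Jensen's inequality, the integral in (1) equals
$$2-2\int|\varphi_k/\varphi_m|\,d\lambda\le2-2e^{-(\cE_m-\cE_k)/2}\le\cE_m-\cE_k.$$
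For (2), formula \eqref{rec} gives
$$\big|\log|\varphi_{j+1}/\varphi_j|^2\big|\le\log\frac{1+|\alpha_j|}{1-|\alpha_j|}\le2|\alpha_j|-\log(1-|\alpha_j|^2).$$
Sum over $j<m$, and use the Cauchy--Schwarz inequality together with $\sum_{j<m}|\alpha_j|^2\le\cE_m$.
\end{proof}

Finally, we need to know how Christoffel functions respond to an analytic change of variable.

\begin{lemma}\label{change}
Let $U$ be a closed disc with centre $v_0\in\R$ and radius $\rho\le1$, and put $J=U\cap\R$. Let $g$ be holomorphic near $U$ and real on $J$, with $0<|g'|\le s\le1/\rho$ on $U$. Suppose that for some $\kappa>0$,
$$\tau_2(gE)=\kappa\,\tau_1(E)\quad\text{for all Borel sets }E\subset J.$$
Then for $r>0$ and $m\ge1/\rho$,
$$\sqrt{K_r^{\tau_2}(g(v_0))}\le(\kappa^{-1/2}+\Delta)\sqrt{K^{\tau_1}_{sr+2m}(v_0)}+\Delta,$$
where $\Delta=Ce^{-m\rho/4}\max_\theta\sqrt{K_r^{\tau_2}(\theta)}$ and $C$ is an absolute constant.
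\end{lemma}

\begin{proof}
After rotating $\tau_1$ we may assume that $v_0=0$. Let $\Pi$ attain the maximum in \eqref{K} for $K_r^{\tau_2}(g(0))$, and let $M$ be the maximum of $|\Pi|$ on the circle. Then $M^2\le\max K_r^{\tau_2}$. Define
$$H(v)=e^{-irg(v)/2}\,\Pi(e^{ig(v)}),\qquad F(v)=H(v)\Big(1-\frac{v^2}{\rho^2}\Big)\exp\Big(-\frac{mv^2}{4\rho}\Big).$$
We have $|\Pi(z)|\le M\max(1,|z|)^r$ and $|\Im g(v)|\le s|\Im v|$. Hence $|H(v)|\le Me^{sr|\Im v|/2}$ on $U$.

Let $F_0$ be the continuous function on the circle that equals $F$ on $J$ and vanishes elsewhere. Since $|F|\le|H|$ on $J$ and $g(J)$ is shorter than a period,
\begin{equation}\label{F0}
|F_0(0)|^2=K_r^{\tau_2}(g(0))\qquad\text{and}\qquad\|F_0\|_{L^2(\tau_1)}\le\kappa^{-1/2}.
\end{equation}

Consider the Fourier coefficient $\widehat F_0(k)=\frac1{2\pi}\int_JF(v)e^{-ikv}dv$, where $d:=|k|-sr/2\ge m$. By Cauchy's theorem we may replace $J$ by the two segments
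$$v=\rho\big(\pm(1-t)-it\operatorname{sign}k\big),\qquad0\le t\le1.$$
On these segments $|e^{-ikv}|=e^{-|k|\rho t}$, $\Re v^2=\rho^2(1-2t)$ and $|1-v^2/\rho^2|\le3t$. Therefore
$$|F(v)e^{-ikv}|\le3Mt\,e^{-m\rho/4}e^{-(d-m/2)\rho t}\le3Mt\,e^{-m\rho/4}e^{-d\rho t/2}.$$
Integrating gives $|\widehat F_0(k)|\le CMe^{-m\rho/4}/(\rho d^2)$. As $m\ge m\rho\ge1$, the sum over all such $k$ is at most $\Delta$.

It follows that the partial Fourier sum $R$ of $F_0$ over $|k|<sr/2+m$ is uniformly within $\Delta$ of $F_0$. Up to a unimodular factor, $R$ is a polynomial in $e^{iv}$ of degree less than $sr+2m$. So \eqref{K} gives $|R(0)|\le\|R\|_{L^2(\tau_1)}\sqrt{K^{\tau_1}_{sr+2m}(0)}$, and \eqref{F0} completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

In this section $(\vartheta,\sigma)$ is either $(\vartheta_0,\sigma_0)$ or $(\vartheta_1,\sigma_1)$. Let $x_w$ be the midpoint of $I_w$ and put
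$$S_w(x)=\log|f_w'(x)|+\log\vartheta'(x_w).$$
The first term is the Birkhoff sum of $-\log|T'|$ along the orbit from $f_w(x)$ to $x$. Theorems \ref{main} and \ref{circle} will both follow from the next criterion.

\begin{proposition}\label{crit}
Suppose there are $B\ge1$ and $\beta>0$ with the following property. For every large real $Q$ there is a finite set of words $\cW_Q$, whose intervals $I_w$ have disjoint interiors, such that
\begin{itemize}
\item[\emph{(C1)}] $Q^{-B}\le|I_w|\le Q^{-1}$ for $w\in\cW_Q$, and $\sum_{w\in\cW_Q}|I_w|\ge1-B/Q$;
\item[\emph{(C2)}] $\sum_{w\in\cW_Q}|I_w|\log(1/p_w)\le B(\log Q)^2$;
\item[\emph{(C3)}] $\sum_{w,w'\in\cW_Q}|I_w||I_{w'}|\,\Leb\{x\in[0,1]:|S_w(x)-S_{w'}(x)|\le Q^{-1/8}\}\le BQ^{-\beta}$.
\end{itemize}
Then the Verblunsky coefficients of $\sigma$ satisfy $\alpha_n=O(n^{-c})$ for some $c>0$.
\end{proposition}

We assume (C1)--(C3) for the rest of the section. Write $K_r=K_r^\sigma$. The entropy of $\sigma_1$ can grow like a power of $n$, as it does for $\mu_?$ by Proposition \ref{product}, so we use $\sigma_0$ as a reference measure in both cases. Write $L_r(x)=K_r^{\sigma_0}(2\pi x)$, and let $\psi_k(x)$ be the modulus of the $k$th orthonormal polynomial of $\sigma_0$ at $e^{2\pi ix}$. The proof has three steps.
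\begin{itemize}
\item[(1)] We move the mass of $\lambda$ onto the finitely many branches in $\cW_Q$, and use the resulting measure to bound the entropy (Lemma \ref{entropy}).
\item[(2)] On almost all of these branches, we express $K_r$ in terms of $L$, with $\log r$ shifted by $S_w$ (Lemma \ref{interlace}).
\item[(3)] We show that $r\mapsto L_r(x)$ is nearly linear outside a few windows (Lemma \ref{windows}). By (C3) the shifted degree rarely falls in one of them, and Lemma \ref{corner} then bounds $\alpha_{n-1}$.
\end{itemize}

\begin{lemma}\label{entropy}
Let $\gamma=1/(5B+5)$. For $n\ge2$ we have $\cE_n(\sigma_0)\le C(\log n)^2$ and $\cE_n(\sigma_1)\le Cn^{1-2\gamma}$.
\end{lemma}

\begin{proof}
Only (C1) and (C2) are used, so we can treat both choices of $(\vartheta,\sigma)$ together. We may assume that $n$ is large. Let $z_1,\dots,z_n$ be the zeros of the monic orthogonal polynomial $\Phi_n$ of $\sigma$, and let $k$ be the least integer with $2^k>4n$.

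For $w\in\cW_Q$, the $2^k$ arcs $\vartheta(I_{wv})$, $v\in\{1,2\}^k$, have disjoint interiors. By \eqref{dist} and (C1), their lengths exceed $2\varepsilon$, where $\varepsilon=(Qn)^{-C}$ with $C$ large. Each of the $2n$ arcs of radius $\varepsilon$ centred at $\pm\arg z_j$ meets at most two of them. We can therefore choose $v=v(w)$ so that $\vartheta(I_{wv})$ meets none of these $2n$ arcs.

Let $\omega$ be Lebesgue measure if $\sigma=\sigma_0$ and the arcsine law if $\sigma=\sigma_1$. Define
$$\pi_w=\frac{\omega(I_w)}{\sum_{w'\in\cW_Q}\omega(I_{w'})},\qquad\mu_Q=\sum_{w\in\cW_Q}\frac{\pi_w}{p_{wv(w)}}\,\mu|_{I_{wv(w)}}.$$
Let $\nu$ be the probability measure on the circle obtained from $\mu_Q$ in the same way as $\sigma$ is obtained from $\mu$. By (C1), the measures $\nu$ and $\lambda$ of any arc differ by at most $d_Q$, where $d_Q=C/Q$ for $\sigma_0$ and $d_Q=C/\sqrt Q$ for $\sigma_1$.

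On the support of $\nu$, the function $\log|e^{i\theta}-z_j|$ agrees with
$$u_j(\theta)=\log\max\big(|e^{i\theta}-z_j|,\varepsilon/2\big).$$
This function has total variation at most $2\log(4/\varepsilon)$, and $\int u_j\,d\lambda\ge0$. Integrating by parts and summing over $j$, we get
$$\int\log|\Phi_n|\,d\nu\ge-Cnd_Q\log(Qn).$$
Now $\int|\Phi_n|^2d\sigma\ge\int|\Phi_n|^2(d\nu/d\sigma)^{-1}d\nu$. Jensen's inequality and \eqref{ent} therefore give
\begin{align*}
\cE_n(\sigma)&\le-2\int\log|\Phi_n|\,d\nu+\int\log\frac{d\nu}{d\sigma}\,d\nu\\
&\le Cnd_Q\log(Qn)+\sum_{w\in\cW_Q}\pi_w\log\frac1{p_w}+C\log n,
\end{align*}
where the last term accounts for $\log(1/p_{v(w)})\le Ck$.

For $\sigma_0$, take $Q=n$ and use $\pi_w\le2|I_w|$ and (C2). For $\sigma_1$, note that (C1) and (C2) imply $\log(1/p_w)\le BQ^B(\log Q)^2$ for every $w\in\cW_Q$. Taking $Q=n^{1/(B+1)}$ gives $\cE_n(\sigma_1)\le Cn^{1-1/(2B+2)}\log n$, which suffices.
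\end{proof}

From now on $n$ is large and
$$Q=n^{\gamma/(B+3)},\qquad h=Q^{-1/8},\qquad\eta=h^2.$$
By Lemmas \ref{slow}(2) and \ref{entropy}, there is a constant $C_0$ such that $\Lambda=\exp(C_0n^{1-\gamma})$ satisfies
\begin{equation}\label{Lambda}
K_r\le\Lambda,\qquad L_r\le\Lambda,\qquad\psi_k^2\ge\Lambda^{-1}\qquad\text{everywhere, for }r,k\le4n.
\end{equation}
Call a pair $(w,x)$ \emph{admissible} if
$$w\in\cW_Q,\qquad I_w\subset[Q^{-1/2},1-Q^{-1/2}],\qquad x\in[Q^{-1},1-Q^{-1}].$$
For such a pair put $s=s(w,x)=e^{S_w(x)}/2\pi$. Since $2\le\vartheta'(x_w)\le CQ^{1/4}$, condition (C1) and \eqref{dist} give
\begin{equation}\label{s}
cQ^{-B}\le s\le1.
\end{equation}
Finally, let $\kappa_w=p_w$ if $\sigma=\sigma_0$ and $\kappa_w=p_w/2$ if $\sigma=\sigma_1$.

\begin{lemma}\label{interlace}
For all large $n$, all admissible pairs $(w,x)$ and all $r\in[n/2,2n]$,
$$L_{e^{-\eta}sr}(x)\le\kappa_wK_r\big(\vartheta(f_wx)\big)\le L_{e^\eta sr}(x).$$
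\end{lemma}

\begin{proof}
Let $v_0=2\pi x$ and consider $g(v)=\vartheta(f_w(v/2\pi))$ on the disc $|v-v_0|\le1/Q$. Here $f_w(v/2\pi)$ stays within $C/Q$ of $x_w$, and $x_w$ is at distance at least $Q^{-1/2}$ from $0$ and $1$. So $g$ is holomorphic, and the bound on $D_w$ gives
$$g'(v)=\pm s\big(1+O(Q^{-1/2})\big).$$
In particular $g$ is injective and $|g'|\le e^{\eta/2}s$. Moreover, $g^{-1}$ is holomorphic near the closed disc of radius $s/(2Q)$ about $g(v_0)$, and $|(g^{-1})'|\le e^{\eta/2}/s$ there. For real sets $E$ in the domain of $g$ we have $\sigma(gE)=\kappa_w\sigma_0(E)$.

We apply Lemma \ref{change} twice. First apply it to $g$, with degree $r$ and $m=\eta sr/8$. The resulting degree is
$$r_+:=e^{\eta/2}sr+\eta sr/4\le e^\eta sr-1.$$
Then apply it to $g^{-1}$, with degree $r_-:=e^{-\eta}sr+1$ and $m=\eta r/8$. The resulting degree is $e^{\eta/2}r_-/s+\eta r/4\le r$. Both inequalities hold because $\eta\to0$ and $\eta sr\to\infty$.

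In both applications, \eqref{s} gives
$$m\rho\ge\frac{\eta sr}{16Q}\ge cnQ^{-B-2}=cQn^{1-\gamma}.$$
Hence $\Delta\le\Lambda^{-3}$ for large $n$. Write $K=K_r(g(v_0))$. Using $\kappa_w\le1$ and \eqref{Lambda}, we obtain
$$\sqrt{\kappa_wK}\le\sqrt{L_{r_+}(x)}+2\Lambda^{-5/2},\qquad\sqrt{L_{r_-}(x)}\le\sqrt{\kappa_wK}+2\Lambda^{-5/2}.$$
Squaring gives
$$L_{r_-}(x)-\Lambda^{-1}\le\kappa_wK\le L_{r_+}(x)+\Lambda^{-1}.$$
By \eqref{Lambda}, changing the degree by one changes $L$ by at least $\Lambda^{-1}$. Therefore $L_{r_--1}(x)\le\kappa_wK\le L_{r_++1}(x)$, which proves the lemma.
\end{proof}

We now divide the degrees into windows. Let $j$ range over the integers with $\sqrt n\le e^{jh}\le n$, and put
$$l_j=\lceil e^{(j-2)h}\rceil,\qquad m_j=\lceil e^{(j+3)h}\rceil,\qquad\delta=Q^{-\beta/4}.$$

\begin{lemma}\label{windows}
There are sets $X_j\subset[0,1]$ with
$$\sum_j\Leb(X_j)\le C\delta^{-2}(\log n)^2$$
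and the following property. If $x\notin X_j$, $e^{(j-2)h}\le r<r'\le e^{(j+3)h}$ and $r'-r\ge he^{jh}/2$, then
$$L_{r'}(x)-L_r(x)=(r'-r)\,\psi_{m_j}(x)^2\big(1+O(\delta+h)\big).$$
\end{lemma}

\begin{proof}
Define
$$V_j(x)=\frac1{m_j-l_j}\sum_{l_j\le k<m_j}\Big(\frac{\psi_k(x)}{\psi_{m_j}(x)}-1\Big)^2,\qquad X_j=\{V_j>\delta^2\}.$$
Every integer lies in at most five of the windows $[l_j,m_j)$, and $m_j\le2n$. So Lemmas \ref{slow}(1) and \ref{entropy} give
$$\sum_j\int_0^1V_j\,dx\le\sum_j\big(\cE_{m_j}(\sigma_0)-\cE_{l_j}(\sigma_0)\big)\le5\,\cE_{2n}(\sigma_0)\le C(\log n)^2.$$
Markov's inequality proves the first assertion.

Since $h^2\sqrt n\to\infty$, the interval $[r,r')$ contains $(r'-r)(1+O(h))$ integers. These make up a proportion at least $c$ of the window $[l_j,m_j)$. If $x\notin X_j$, the mean of $(\psi_k/\psi_{m_j}-1)^2$ over these integers is therefore $O(\delta^2)$. By the Cauchy--Schwarz inequality, the mean of $\psi_k^2/\psi_{m_j}^2$ is then $1+O(\delta)$.
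\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
For an admissible pair $(w,x)$, define $j=j(w,x)$ by
$$e^{jh}\le s(w,x)\,n<e^{(j+1)h}.$$
By \eqref{s} and the choice of $Q$, this index lies in the range fixed above. Call the pair \emph{good} if $x\notin X_{j(w,x)}$.

Let $u=\lfloor hn\rfloor$ and let $(w,x)$ be good. At the point $\vartheta(f_wx)$, Lemma \ref{interlace} gives
\begin{align*}
\kappa_w(K_n-K_{n-u})&\ge L_{e^{-\eta}sn}(x)-L_{e^\eta s(n-u)}(x),\\
\kappa_w(K_{n+u}-K_n)&\le L_{e^\eta s(n+u)}(x)-L_{e^{-\eta}sn}(x).
\end{align*}
All the degrees on the right lie in $[e^{(j-2)h},e^{(j+3)h}]$. Since $\eta=h^2$, the two degrees in each line differ by $su(1+O(h))$. Thus Lemma \ref{windows} applies to both lines, and
\begin{equation}\label{ratio}
\frac{K_n-K_{n-u}}{K_{n+u}-K_n}\ge1-C(\delta+h)\qquad\text{at }\vartheta(f_wx).
\end{equation}

It remains to show that the points $f_wx$ with $(w,x)$ good fill most of $[0,1]$. By (C1) and \eqref{dist}, the points not coming from an admissible pair have Lebesgue measure at most $CQ^{-1/2}$. To deal with the other points, let $M_j(x)$ be the sum of $|I_w|$ over those $w$ for which $(w,x)$ is admissible and $j(w,x)=j$. If $j(w,x)=j(w',x)$, then $|S_w(x)-S_{w'}(x)|<h$. So (C3) gives
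$$\sum_j\int_0^1M_j(x)^2dx\le BQ^{-\beta}.$$
By \eqref{dist}, the Cauchy--Schwarz inequality and Lemma \ref{windows}, the points coming from admissible pairs that are not good have measure at most
$$C\sum_j\int_{X_j}M_j\,dx\le C\Big(\sum_j\int_0^1M_j^2dx\Big)^{1/2}\Big(\sum_j\Leb(X_j)\Big)^{1/2}\le CQ^{-\beta/4}\log n.$$

Recall that $Q$ is a fixed positive power of $n$. Hence \eqref{ratio} holds on the circle outside a set of $\lambda$-measure $O(n^{-c})$. When $\sigma=\sigma_1$, this uses the comparison between Lebesgue measure and the arcsine law, and the evenness of $K_r$. Since $\delta$ and $h$ are also negative powers of $n$, Lemma \ref{corner} yields
$$\Big(1-\frac{|\alpha_{n-1}|^2}4\Big)^{1/4}\ge1-Cn^{-c}$$
for some $c>0$. Therefore $|\alpha_{n-1}|\le Cn^{-c/2}$.
\end{proof}

\section{The Gauss map}\label{sec:gauss}

For non-linear maps, condition (C3) follows from non-concentration of the distortions $D_w=S_w'$. In this section and the next we put $\xi=Q^{-1/32}$.

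\begin{lemma}\label{nonlinear}
Let $\cW_Q$ be a finite set of words whose intervals have disjoint interiors. Suppose that for all $x\in[0,1]$ and $y\in\R$,
\begin{equation}\label{NC}
\sum\big\{|I_w|:\ w\in\cW_Q,\ |D_w(x)-y|\le\xi\big\}\le CQ^{-c}.
\end{equation}
Then \emph{(C3)} holds for both $\vartheta_0$ and $\vartheta_1$.
\end{lemma}

\begin{proof}
Fix $w,w'$ and let $Z=S_w-S_{w'}$. By \eqref{dist}, we can divide $[0,1]$ into at most $C/\xi$ intervals on each of which $Z'=D_w-D_{w'}$ varies by at most $\xi/2$. If one of these intervals contains a point where $|Z'|>\xi$, then $|Z'|\ge\xi/2$ throughout it, and it meets $\{|Z|\le Q^{-1/8}\}$ in a set of measure at most $4Q^{-1/8}/\xi$. Hence
$$\Leb\{|Z|\le Q^{-1/8}\}\le CQ^{-1/16}+\Leb\{|D_w-D_{w'}|\le\xi\}.$$
Multiply by $|I_w||I_{w'}|$ and sum. By Fubini's theorem and \eqref{NC} with $y=D_{w'}(x)$, the last term contributes at most $CQ^{-c}$.
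\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{circle} in case \emph{(a)}]
For $w=i_1\cdots i_k$, let $q'\le q$ be the denominators of the last two convergents of $[0;i_1,\dots,i_k]$. Then
$$|f_w'(x)|=\frac1{(q+q'x)^2},\qquad|I_w|=\frac1{q(q+q')},\qquad\frac{q'}q=[0;i_k,\dots,i_1].$$
By the last identity, each pair $(q',q)$ comes from at most two words. The intervals of the words with $q'\le Q<q$ have disjoint interiors and cover the irrationals in $[0,1]$. We cut off the tail of this family and put
$$\cW_Q=\{w:\ q'\le Q<q\le Q^2\}.$$

\emph{Condition (C1).} For $w\in\cW_Q$ we have $Q^{-5}\le|I_w|\le Q^{-2}$. The discarded intervals have total length at most $2Q\sum_{q>Q^2}q^{-2}\le4/Q$.

\emph{Condition (C2).} A word in $\cW_Q$ has at most $C\log Q$ letters, each of size at most $Q^2$. By \eqref{dist}, the set of points whose $j$th digit equals $i$ has Lebesgue measure at most $C/i^2$, uniformly in $j$. Since $\log(1/p_i)\le Ai$, we get
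$$\sum_{w\in\cW_Q}|I_w|\log\frac1{p_w}\le C\log Q\sum_{i\le Q^2}\frac{Ai}{i^2}\le C(\log Q)^2.$$

\emph{Condition (C3).} With $t=q'/q\in(0,1]$ we have $D_w(x)=-2t/(1+xt)$. The derivative of this expression in $t$ is at most $-1/2$. So the condition $|D_w(x)-y|\le\xi$ confines $t$ to an interval of length $4\xi$. For a given $q>Q$, the number of possible values of $q'$ is then at most
$$\min(Q,4\xi q+1)\le\sqrt{5\xi qQ}.$$
Hence the sum in \eqref{NC} is at most $2\sum_{q>Q}q^{-2}\sqrt{5\xi qQ}\le C\sqrt\xi$, and Lemma \ref{nonlinear} applies.

By Proposition \ref{crit}, the Verblunsky coefficients of both $\sigma_0$ and $\sigma_1$ decay polynomially. Together with \eqref{ger}, this proves both theorems in case (a), and with them Corollary \ref{cor}.
\end{proof}

\section{Maps with finitely many branches}\label{sec:finite}

We now assume (b). Let $\cW_Q$ consist of all words of length $m$, where $m$ is the least integer for which all their intervals have length at most $1/Q$. Then $c\log Q\le m\le C\log Q$, and (C1) and (C2) are immediate. To check (C3) we use the chain rule
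\begin{equation}\label{chain}
D_{uv}=D_v+f_v'\cdot(D_u\circ f_v).
\end{equation}
It gives $|D_{uv}-D_v|\le C|I_v|$ on $[0,1]$. So for each left-infinite word $\mathbf i$, the functions $D_v$ converge along the suffixes $v$ of $\mathbf i$ to a limit $D_{\mathbf i}$. By Vitali's theorem, $D_{\mathbf i}$ is holomorphic near $[0,1]$. There are two cases, according to whether all these limits agree.

\subsection{The non-linear case}

Suppose that $D_{\mathbf i}\ne D_{\mathbf j}$ for some $\mathbf i,\mathbf j$. Their difference is bounded away from zero on some interval $I_v$. By \eqref{chain}, $D_{\mathbf iv}-D_{\mathbf jv}$ is then bounded away from zero on all of $[0,1]$. Taking long suffixes, we find $c_0>0$ and words $v_1,v_2$ of the same length $k$ such that $|D_{uv_1}-D_{u'v_2}|\ge c_0$ on $[0,1]$ for all words $u,u'$. Using \eqref{chain} again,
\begin{equation}\label{sep}
|D_{uv_1v}(x)-D_{u'v_2v}(x)|\ge c_0|f_v'(x)|>2\xi
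\end{equation}
whenever $Q$ is large and $v$ has length at most $c_1\log Q$, for a small constant $c_1>0$. We may assume that $c_1\log Q+k\le m$.

Let $\chi$ be the density of the absolutely continuous $T$-invariant measure. It is continuous and positive, and $\sum_i|f_i'|\,\chi\circ f_i=\chi$. Fix $x$ and $y$. Build a random word of length $m$ from right to left: given the suffix $v$, prepend the letter $i$ with probability
$$|f_i'(f_vx)|\,\frac{\chi(f_{iv}x)}{\chi(f_vx)}\ge c_2>0.$$
The probability of obtaining $w$ is $|f_w'(x)|\chi(f_wx)/\chi(x)$, which is comparable to $|I_w|$.

By \eqref{sep}, for each $v$ of length at most $c_1\log Q$, at least one of $v_1v$ and $v_2v$ is not a suffix of any word $w$ with $|D_w(x)-y|\le\xi$. Revealing the random word in blocks of $k$ letters, we see that this inequality holds with probability at most
$$(1-c_2^k)^{\lfloor(c_1\log Q)/k\rfloor}\le CQ^{-c}.$$
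This proves \eqref{NC}, so (C3) holds for both $\vartheta_0$ and $\vartheta_1$.

\subsection{The linearisable case}

Suppose that all the $D_{\mathbf i}$ equal one function $D$, and let $\Psi$ be a primitive of $D$. By \eqref{chain}, $D=D_i+f_i'\cdot(D\circ f_i)$ for each letter $i$. Integrating gives \eqref{cob}, so this case does not arise in Theorem \ref{circle}. We therefore take $\vartheta=\vartheta_1$.

Let $c_w$ be the sum of the constants $c_i$ over the letters of $w$, and put $G=\log\vartheta_1'-\Psi$. Then
$$S_w(x)=c_w+\Psi(x)+G(x_w)+O(1/Q)\qquad(w\in\cW_Q).$$
The derivative
$$G'(x)=\frac{2x-1}{2x(1-x)}-D(x)$$
is meromorphic near $[0,1]$, with poles at $0$ and $1$. So it has finitely many zeros in $(0,1)$, each of finite order. It follows that for $t\in\R$ and $0<\varepsilon<1$, the set $\{|G-t|\le\varepsilon\}$ consists of at most $C$ intervals, of total length at most $C\varepsilon^c$. The intervals $I_w$ whose midpoints lie in this set thus have total length at most $C(\varepsilon^c+1/Q)$.

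The number $c_w$ depends only on how often each letter occurs in $w$, so it takes at most $(m+1)^N$ values on $\cW_Q$. For fixed $w'$ and $x$, the inequality $|S_w(x)-S_{w'}(x)|\le Q^{-1/8}$ therefore places $G(x_w)$ within $2Q^{-1/8}$ of one of $(m+1)^N$ numbers. Hence the sum in (C3) is at most $C(\log Q)^NQ^{-c}$, and (C3) holds.

In both cases Proposition \ref{crit} applies. Together with \eqref{ger}, this completes the proofs of Theorems \ref{main} and \ref{circle}. \qed

\section{The product of the recurrence coefficients}\label{sec:product}

\begin{proof}[Proof of Proposition \ref{product}]
The product $a_1\cdots a_n$ is the least $L^2(\mu_?)$ norm of a monic polynomial of degree $n$. Let $k=\lceil5n^{2/3}\rceil$ and let $\mathcal T_n$ be the Chebyshev polynomial of the first kind. We test with the monic polynomial
$$2\Big(\frac{1-2/k}4\Big)^n\mathcal T_n(y),\qquad y=\frac{2x-1}{1-2/k}.$$
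On $[1/k,1-1/k]$ we have $|\mathcal T_n(y)|\le1$. The rest of $[0,1]$ has $\mu_?$-measure $4\cdot2^{-k}$. There $|y|\le1+4/k$, so
$$\mathcal T_n(y)^2\le\exp\big(2n\sqrt{8/k}\big)\le2^k$$
by the choice of $k$. Thus $\int\mathcal T_n(y)^2d\mu_?\le5$. Since $k\le6n^{2/3}$, we conclude that
\[
4^na_1\cdots a_n\le2\sqrt5\,e^{-2n/k}\le5\exp(-n^{1/3}/3).\qedhere
\]
\end{proof}

\end{document}
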